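\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eg}{\mathbf e}
\newcommand{\yy}{\mathbf y}
\newcommand{\bfA}{\mathbf A}
\newcommand{\hx}{\widehat x}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title{\textbf{Single-Frequency Uniqueness in Geomagnetic $Q$-Response Inversion for Laterally Analytic\\ Three-Dimensional Conductivities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The magnetic $Q$-response of a conducting ball records only one of the two polarizations in the Maxwell boundary data. It has been known to determine the conductivity under spherical or axial symmetry. We prove a uniqueness theorem without symmetry, at any single frequency.

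The conductivity is analytic in the angles and piecewise Lipschitz in the radius, with unknown spherical interfaces. It is determined in a shell $r_0<r<R$ whenever its strip of analyticity at radius $r$ has half-width $\log(r/r_0)$. In particular, a discontinuous radial background times the exponential of any finite spherical-harmonic expansion with Lipschitz radial coefficients is determined in the whole ball. For this dense class there is no smallness or genericity assumption. Only sectoral sources are used, and the zero-frequency slope can replace the response.

The proof treats the harmonic degree as a Laplace variable and shows that conversion into the unobserved polarization cannot cancel the leading signal. The case of merely smooth or bounded angular dependence is not settled.
\end{abstract}

\section{Introduction}
Global induction sounding infers the conductivity of a planetary interior from magnetic measurements made outside it. Its basic datum is the $Q$-response, the matrix that sends the spherical-harmonic coefficients of an inducing magnetic potential to those of the induced potential. Three-dimensional mantle models are computed from this matrix \cite{PK,KGTO}. It is therefore important to know whether
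\begin{equation}\label{eq:question}
 \mathcal Q_{\sigma_1}(\omega)=\mathcal Q_{\sigma_2}(\omega)
 \quad\text{implies}\quad \sigma_1=\sigma_2 .
\end{equation}

Uniqueness for radial conductivities is classical \cite{Bailey,Weidelt}. Huang, Ren and Tang \cite{HRT} formulated \eqref{eq:question} as a Calder\'on-type problem and treated axial symmetry. They recovered every bounded axisymmetric conductivity from the zero-frequency slope, and axisymmetric shell models with known interfaces from one frequency. They left the three-dimensional problem open for each of three kinds of data: one frequency, a frequency interval, and derivatives at zero frequency. The three-dimensional results known to us either recover only the support of the conductor \cite{AH,CJ} or require the complete Maxwell Cauchy data \cite{OPS}.

The obstacle is mode conversion. The sources excite toroidal electric fields, and lateral variations turn these partly into poloidal fields, which can be neither prescribed nor observed at the surface. Complex geometrical optics solutions need not be admissible \cite[Section~3.4]{HRT}. The recent continuation method for the smooth anisotropic Calder\'on problem \cite{OAI1} also starts from complete local Cauchy data, which are unavailable here.

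We prove \eqref{eq:question} for an explicit class of conductivities that vary in all three coordinates. They are analytic in the angles, while their radial dependence need only be piecewise Lipschitz. Theorem~\ref{thm:main} determines such a conductivity down to a depth given by its width of analyticity, whatever lies below. It applies in the whole ball to
\begin{equation}\label{eq:band}
 \sigma(r\hx)=\sigma_0(r)\exp\Big(\sum_{k\le L}\sum_{|m|\le k}c_{km}(r)Y_{km}(\hx)\Big),
\end{equation}
where $\sigma_0$ is positive and piecewise Lipschitz, the $c_{km}$ are Lipschitz, and the sum is real. The degree $L$, the coefficients and the interfaces are all arbitrary and unknown. The theorem covers all three kinds of data, and it uses only the sources $Y_{\ell\ell}$ with $\ell$ large. Analyticity in the normal direction would allow boundary values to be continued inward, as in \cite{KV,CJLT}. That mechanism is absent here, since the difference of two models may vanish to infinite order at any depth.

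We write the response to the source of degree $\ell$ as a Laplace transform in $\ell$. For radial coefficients this is Simon's $A$-amplitude \cite{Simon}; see \cite{DMMN} for radial conductivities. We then solve an equation for the inverse transform sideways, in weighted analytic norms. This idea comes from hyperbolic inverse problems with laterally analytic or angularly controlled coefficients \cite{Romanov,RS}. The new steps are a Laplace representation for the coupled, non-radial induction system and a positivity property of its leading term.

Section~\ref{sec:model} describes the data and the model class. Section~\ref{sec:results} states the uniqueness results and reduces them to a separation property of field products, which is proved in Section~\ref{sec:proof}. Sections~\ref{sec:discussion} and~\ref{sec:outlook} discuss the hypotheses and what remains open. The appendices prove the two technical lemmas.

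\section{Sectoral magnetic data and the model class}\label{sec:model}
\subsection{The normalized response and the integral identity}
We use the magnetoquasistatic model of \cite{HRT}. The conductor is a ball $\B$ of radius $R$, the exterior is insulating, and the permeability $\mu$ is constant. All conductivities are real and bounded above and below by positive constants. Fix $s$ with $\Re s\ge0$; a physical frequency corresponds to $s=-i\omega$. Pairings and dot products are bilinear.

Let $X\subset L^2(\B)^3$ be the orthogonal complement of the gradients, $\mathcal P$ the projection onto $X$, and $\mathcal N$ the Newtonian potential of the extension by zero. For a solid harmonic $v$ of degree $k\ge1$ with trace $g$, put $\bfA_g=x\times\nabla v/(k+1)$. By \cite[Section~3.3]{HRT}, the normalized electric field $\eg=\eg^g_\sigma$ is the unique solution of
\begin{equation}\label{eq:field}
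 \sigma\eg\in X,\qquad \mathcal P\big(\eg-\bfA_g+s\mu\mathcal N(\sigma\eg)\big)=0,
\end{equation}
and the normalized response is
\[
 \langle\mathcal F_\sigma(s)f,g\rangle=\int_\B\sigma\eg^f_\sigma\cdot\bfA_g\dd x .
\]
If $\mathcal W$ denotes multiplication by $(2k+1)/R$ in degree $k$, then $\mathcal F_\sigma(s)=\mathcal W\mathcal Q_\sigma(s)/(\mu s)$ for $s\neq0$, and $\mathcal F_\sigma(0)=\mathcal W\partial_s\mathcal Q_\sigma(0)/\mu$. Thus $s=0$ stands for the slope data.

Equation \eqref{eq:field} says that $\sigma\eg$ is the preimage of $\bfA_g$ under the symmetric coercive operator $\mathcal P(\sigma^{-1}+s\mu\mathcal N)$ on $X$. The resolvent identity gives \cite[Proposition~3.1]{HRT}
\begin{equation}\label{eq:identity}
 \langle(\mathcal F_{\sigma_1}(s)-\mathcal F_{\sigma_2}(s))f,g\rangle
 =\int_\B(\sigma_1-\sigma_2)\,\eg^f_{\sigma_1}\cdot\eg^g_{\sigma_2}\dd x .
\end{equation}
Applying coercivity to $\mathcal P(\sigma\yy)-\sigma\eg$ gives, for every $\yy\in L^2(\B)^3$,
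\begin{equation}\label{eq:residual}
 \norm{\eg^g_\sigma-\yy}\le C\norm{(I-\mathcal P)\sigma\yy}
 +C\norm{\mathcal P(\yy-\bfA_g+s\mu\mathcal N(\sigma\yy))}.
\end{equation}
Our sources are the sectoral harmonics $f_\ell=(\hx_1+i\hx_2)^\ell$, which are multiples of $Y_{\ell\ell}$.

\subsection{Laterally analytic conductivities}
Let $c$ be a function on $\Sph$. Suppose that its restriction to each great circle, parameterized by arc length $\varphi$, extends holomorphically to $|\Im\varphi|<\kappa$. We write $\norm c_\kappa$ for the supremum of the moduli of all these extensions. The component $c_D$ of spherical-harmonic degree $D$ then satisfies
\begin{equation}\label{eq:decay}
 \norm{c_D}_\infty\le \frac{2(2D+1)}{1-e^{-\kappa}}\,e^{-\kappa D}\norm c_\kappa .
\end{equation}
Indeed, the mean of $c$ at colatitude $\varphi$ from a given pole is an even periodic function, holomorphic in the strip. Its Fourier sum of order $D-1$ is a polynomial in $\cos\varphi$ orthogonal to the Legendre polynomial $P_D$, and the remainder gives \eqref{eq:decay} at the pole.

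Consider a shell $r_0<|x|<R$ with $r_0>0$. Assume that finitely many spheres $|x|=r_j$ divide it into layers on which $\sigma$ is Lipschitz. With $\sigma^+$ and $\sigma^-$ the outer and inner traces at $r_j$, put
\[
 \gamma_j=\frac{\sigma^+-\sigma^-}{\sigma^++\sigma^-}.
\]
Given a positive function $\kappa(r)$, we say that $\sigma$ has \emph{lateral width} $\kappa(r)$ in the shell if
\[
 \operatorname*{ess\,sup}_{r_0<r<R}\Big(\norm{\sigma(r\,\cdot)}_{\kappa(r)}+\norm{(\nabla\log\sigma)(r\,\cdot)}_{\kappa(r)}\Big)<\infty,
 \qquad \max_j\norm{\gamma_j}_{\kappa(r_j)}<\infty .
\]
The gradient is taken within each layer, in Cartesian components. We call $\sigma$ \emph{laterally analytic} in the shell if it has some constant positive lateral width there.

\section{Three-dimensional uniqueness from the \texorpdfstring{$Q$}{Q}-response}\label{sec:results}
\subsection{Single-frequency uniqueness}
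\begin{theorem}[Uniqueness from sectoral sources]\label{thm:main}
Let $\sigma_1,\sigma_2$ be laterally analytic in the shell $r_0<|x|<R$, and let $\sigma_2$ have lateral width $\log(r/r_0)$ there. Suppose that for one $s$ with $\Re s\ge0$,
\begin{equation}\label{eq:data}
 \mathcal F_{\sigma_1}(s)f_\ell=\mathcal F_{\sigma_2}(s)f_\ell
 \quad\text{for all sufficiently large }\ell .
\end{equation}
Then $\sigma_1=\sigma_2$ almost everywhere in the shell.
\end{theorem}
The width condition is imposed on only one of the two conductivities. Their interfaces need not agree, and in $|x|<r_0$ both may be arbitrary bounded measurable conductivities. In particular, a conductivity of constant width $\kappa$ is determined in the part of the shell where $|x|>Re^{-\kappa}$.

By scaling we take $R=\mu=1$ in all proofs, and we call $t=-\log r$ the \emph{depth}. The theorem follows from a local separation property of the field products in \eqref{eq:identity}.

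\begin{proposition}[Separation below a known shell]\label{prop:sep}
Let $0\le T_0<T_*$. Let $\sigma_1,\sigma_2$ be laterally analytic for $t<T_*$ and equal for $t<T_0$, and let $\sigma_2$ have lateral width $T_*-t$ for $t<T_*$. Let $h\in L^\infty(\B)$ vanish for $t<T_0$, and suppose that $\norm{h(e^{-t}\cdot)}_\kappa$ is essentially bounded for $t<T_*$, for some $\kappa>0$. If
\begin{equation}\label{eq:orth}
 \int_\B h\,\eg^{f_\ell}_{\sigma_1}\cdot\eg^g_{\sigma_2}\dd x=0
\end{equation}
for all large $\ell$ and all spherical harmonics $g$ of positive degree, then $h=0$ almost everywhere on $T_0<t<T_0+\varepsilon$ for some $\varepsilon>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $T_*=-\log r_0$. Let $T_0\le T_*$ be maximal such that $\sigma_1=\sigma_2$ almost everywhere for $t<T_0$. By \eqref{eq:identity}, the function $h=\sigma_1-\sigma_2$ satisfies \eqref{eq:orth}. If $T_0<T_*$, the proposition contradicts maximality.
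\end{proof}

\subsection{Band-limited, layered and radial models}
\begin{corollary}[Global uniqueness]\label{cor:band}
Let $\sigma_2$ have the form \eqref{eq:band}, and let $\sigma_1$ be laterally analytic in every shell $r_0<|x|<R$. Then \eqref{eq:data} implies $\sigma_1=\sigma_2$ almost everywhere in $\B$. In particular, \eqref{eq:question} holds at every nonzero frequency within the class \eqref{eq:band}.
\end{corollary}
\begin{proof}
The $\gamma_j$ of $\sigma_2$ are constant. On each sphere, $\log\sigma_2$ and $\nabla\log\sigma_2$ are polynomials of bounded degree in $\hx$, with coefficients bounded in every shell. So $\sigma_2$ has every lateral width. Let $r_0\to0$ in Theorem~\ref{thm:main}.
\end{proof}
The class \eqref{eq:band} contains the exponential of every real polynomial in $x$, so it is uniformly dense among continuous conductivities. The next result allows laterally varying jumps.

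\begin{corollary}[Layered models]\label{cor:layer}
In each layer of $r_0<|x|<R$, let $\log\sigma_2$ be a real polynomial in $\hx$ of degree at most $L$. Suppose that at each interface the jump $g_j=\log(\sigma_2^+/\sigma_2^-)$ satisfies
\[
 \max g_j-\min g_j<2\pi\,(r_0/r_j)^L .
\]
Then \eqref{eq:data} determines $\sigma_2$ in the shell, including its discontinuities, among all laterally analytic conductivities.
\end{corollary}
\begin{proof}
A trigonometric polynomial of degree $L$ bounded by $M$ on the real axis is bounded by $Me^{L\kappa}$ in $|\Im\varphi|\le\kappa$. Subtracting the midrange of $g_j$, we get $|\Im g_j|<\pi$ uniformly in the strips with $\kappa=\log(r_j/r_0)$. Hence $\gamma_j=\tanh(g_j/2)$ is bounded there, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}[Detection of lateral structure]
Let $\sigma$ be laterally analytic in every shell. If $\mathcal F_\sigma(s)$ commutes with all rotations for one $s$, then $\sigma$ is radial.
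\end{corollary}
\begin{proof}
Let $r_1\le R$ be minimal such that $\sigma$ is radial for $r>r_1$, and suppose $r_1>0$. For $r_0<r_1$ close to $r_1$, the conductivity has lateral width $\log(r/r_0)$. All its rotations have the same response, so by Theorem~\ref{thm:main} they agree for $r>r_0$. This contradicts minimality.
\end{proof}

\subsection{Finite sectoral data for finite-dimensional models}
The finite-data estimate of \cite{HRT} concerns axisymmetric models and low frequencies. Proposition~\ref{prop:sep} and the compactness argument of \cite{Bourgeois,AS} give a three-dimensional estimate at every frequency.

\begin{corollary}[Finite-mode stability]
Let $\sigma_a=\sigma_0\exp(\sum_{i=1}^d a_i\phi_i)$, where $\sigma_0$ is as in \eqref{eq:band} and the $\phi_i$ are linearly independent functions of the form of the exponent in \eqref{eq:band}. For each $s$ and each compact set of parameters there are $N$ and $C$ such that, on this set,
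\[
 |a-a'|\le C\max_{1\le\ell,k\le N,\ |m|\le k}
 \big|\langle(\mathcal F_{\sigma_a}(s)-\mathcal F_{\sigma_{a'}}(s))f_\ell,Y_{km}\rangle\big| .
\]
\end{corollary}
\begin{proof}
Otherwise there are $a_n\ne a_n'$ that violate the estimate with $N=C=n$. Along a subsequence, $a_n\to a$, $a_n'\to a'$, and $(\sigma_{a_n}-\sigma_{a_n'})/|a_n-a_n'|$ converges uniformly to some $h\ne0$. The limit is a multiple of $\sigma_a-\sigma_{a'}$ if $a\ne a'$, and has the form $\sigma_a\sum v_i\phi_i$ with $|v|=1$ otherwise. The fields converge by \eqref{eq:residual}, so \eqref{eq:identity} gives \eqref{eq:orth} for $\sigma_a,\sigma_{a'}$. These two conductivities agree above the depth $T_0$ at which the support of $h$ begins. This contradicts Proposition~\ref{prop:sep}.
\end{proof}

\section{Separation by high-degree fields}\label{sec:proof}
\paragraph{Proof strategy.}
We first approximate the fields, with exponentially small error, by sums over radial scattering paths. Next we show that every operator in these sums acts on the monomials $(\hx_1+i\hx_2)^{\ell+a}\hx_3^n$ through Laplace transforms in $\ell$. Condition \eqref{eq:orth} then makes a family of measures vanish near the origin. Its leading part is $h$ times a positive factor, and a sideways estimate absorbs the rest.

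Choose $\eta\in(0,1)$ small and put $T=T_0+\eta$. We can arrange that both conductivities have lateral width $T-t+3\eta$ for $t<T$, that $\norm{h}_{3\eta}$ is bounded there, and that no interface has depth in $(T_0,T]$. Functions on $\B$ are regarded as functions of $t$ with values in $L^2(\Sph)$.

\subsection{Operators on the sphere and the path expansion}
Let $\Lambda$ be multiplication by $k$ in degree $k$, and write $B^\theta=e^{-\theta\Lambda}Be^{\theta\Lambda}$. Multiplication by $\hx$ splits as $\hx^++\hx^-$, where $\hx^\pm$ changes the degree by $\pm1$. For $Y$ of degree $k$,
\begin{equation}\label{eq:grad}
 \nabla(r^kY)=(2k+1)r^{k-1}\hx^-Y,\qquad
 \nabla(r^{-k-1}Y)=-(2k+1)r^{-k-2}\hx^+Y .
\end{equation}
The operator $\Theta=\hx\times\hx^-$ commutes with $\Lambda$. After multiplication by a nonzero constant in each degree, which does not affect \eqref{eq:orth}, the incident field is $\bfA_g=\Theta e^{-t\Lambda}g$.

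Put $\zeta_0=(1,i,0)$, and let $N_0\ge2$ be an integer to be fixed in Appendix~\ref{app:path}. We use the following \emph{letters} $B$, with \emph{weights} $[B]$:
\begin{itemize}[itemsep=1pt]
\item $(\zeta\cdot\hx)^\theta=e^{-\theta}\zeta\cdot\hx^++e^{\theta}\zeta\cdot\hx^-$, for $\zeta\in\mathrm{SO}(3)\zeta_0$ and real $\theta$, with weight $e^{|\theta|+2\eta}$;
\item $(2\Lambda+1)^{-1}$ and $\Lambda^{-1}$, the latter set to zero on constants, with weight $3$;
\item $\varrho=(2\Lambda+1)^{-1}\mathbf 1_{\{\Lambda\ge N_0\}}$, with weight $3/N_0$.
\end{itemize}
Here a superscript $\theta$ always denotes conjugation. A letter of the first kind has norm at most $e^{|\theta|}$ on $L^2(\Sph)$. This follows from the maximum principle, because for imaginary $\theta$ it is unitarily equivalent to multiplication by $\zeta\cdot\hx$, and $|\zeta\cdot\hx|\le1$.

A \emph{word} $W$ is a product of letters. Its order $|W|$ is the number of letters, and $[W]$ is the product of their weights. It changes degrees by at most $|W|$, and
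\begin{equation}\label{eq:wordL2}
 \norm W_{L^2\to L^2}\le e^{-\eta|W|}[W].
\end{equation}
The transpose $W^\top$ is a word of the same order and weight. A \emph{word integral} is an integral $\int W\dd\nu$ against a complex measure, with finite weight $\int[W]\dd|\nu|$. Vectors are treated componentwise. The components of $\hx^\pm$ are finite combinations of letters.

By Schur orthogonality, a harmonic $c_D$ of degree $D$ is an integral of $D$th powers of the functions $\zeta\cdot\hx$, with total mass at most $C(1+D)^2\norm{c_D}_\infty$. Together with \eqref{eq:decay}, this shows for multiplication by a function $c$ that
\begin{equation}\label{eq:coef}
 c^\theta\text{ is a word integral of weight at most }C\norm c_\kappa
 \quad\text{if }|\theta|\le\kappa-3\eta .
\end{equation}

Use the coordinates $w=\hx_1+i\hx_2$ and $z=\hx_3$, so that $\hx_1-i\hx_2=(1-z^2)/w$. For $\alpha=(a,n)\in\mathbb Z\times\mathbb N_0$, put $|\alpha|=|a|+n$. Laurent series $p=\sum p_\alpha w^az^n$ carry the algebra norms
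\[
 |p|_\delta=\sum_\alpha|p_\alpha|\,\delta^ne^{\delta|\alpha|}.
\]
The \emph{symbol} $\sym W$ is the Laurent polynomial obtained from $W$ by the substitutions
\[
 \hx^-\mapsto\xi^-=\frac{\zeta_0}{2w},\qquad \hx^+\mapsto\xi^+=\hx-\xi^-,
\]
with the three functions of $\Lambda$ replaced by zero.

\begin{lemma}[High-degree fields]\label{lem:path}
For $i=1,2$ and $0\le t\le T$ there is a vector word integral $\int W\dd\nu_{i,t}$, with a length $\theta\in[t,T]$ attached to each word, such that the field
\[
 \yy_i^g(t)=\int We^{-\theta\Lambda}g\dd\nu_{i,t},
\]
extended by zero to $t>T$, satisfies
\begin{equation}\label{eq:approx}
 \norm{\eg^g_{\sigma_i}-\yy_i^g}_{L^2(\B)}\le Ce^{-kT}\norm g
\end{equation}
for every harmonic $g$ of degree $k\ge1$. Moreover:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item The weights are bounded uniformly in $t$.
\item The weight carried by words with $t<\theta\le t+\varepsilon$ tends to zero with $\varepsilon$, uniformly for $T_0<t<T_0+\varepsilon$.
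\item Let $S_i(t)$ and $S_i'(t)$ be the integrals of $\sym W$ and $\sym W^\top$ over the words with $\theta=t$. For small $\delta$, the product $S_2'(t)\cdot S_1(t)$ converges in $|\cdot|_\delta$ to a series $\Xi$ as $t\downarrow T_0$. On the equator $|w|=1$, $z=0$, one has $\Xi\ge1/4$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:path}. By (c), $1/\Xi$ is holomorphic near the equator, so $|1/\Xi|_\delta<\infty$ for small $\delta$.

\subsection{The degree as a Laplace variable}
Put $m_\alpha=w^{\ell+a}z^n$, so that $m_0=f_\ell$. A \emph{kernel} for an operator $B$ is a family of measures $B_{\alpha'\alpha}$ on $[0,\infty)$, independent of $\ell$, such that for large $\ell$
\[
 Bm_\alpha=\sum_{\alpha'}\Big(\int e^{-\ell\tau}\dd B_{\alpha'\alpha}(\tau)\Big)m_{\alpha'},
\]
with a finite sum. Kernels are unique, and they compose by convolution. We write $\boldsymbol\delta_\theta$ for the unit mass at $\tau=\theta$, which is the kernel of $e^{-\theta\ell}$. Multiplication by a Laurent polynomial has a kernel concentrated at $\tau=0$. For a large parameter $K$, set $\beta_\alpha=K(|\alpha|+1)$ and
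\[
 \langle B\rangle_\alpha=\sum_{\alpha'}\delta^{n'-n}e^{\delta|\alpha'-\alpha|}\int e^{-\beta_\alpha\tau}\dd|B_{\alpha'\alpha}|,
 \qquad \norm B_K=\sup_\alpha\langle B\rangle_\alpha .
\]

\begin{lemma}[Laplace kernels]\label{lem:kernel}
For each sufficiently small $\delta$ there are $K_0$ and $C$ such that the following holds for $K\ge K_0$. The operators below have kernels, which represent them on $m_\alpha$ for $\ell\ge\beta_\alpha$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item A letter $B$ increases $|\alpha|$ by at most $3$, and
\[
 \norm B_K,\ \norm{\sym B}_K\le e^{-\eta}[B],\qquad \norm{B-\sym B}_K\le C[B]/K .
\]
\item The kernel $E(\theta)$ of $e^{-\theta\Lambda}$, $\theta\ge0$, is supported in $\tau\ge\theta$, does not increase $|\alpha|$, and satisfies $\norm{E(\theta)}_K\le2$.
\item The kernel $A$ of $\Lambda-\ell$ satisfies $\langle A\rangle_\alpha\le C(|\alpha|+1)$.
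\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:kernel}. Fix $\delta\le\eta/3$ so small that both lemmas apply and $|1/\Xi|_\delta<\infty$. Put $\varepsilon=\delta/(2K)$.

We record two consequences. First, let $(\psi_\alpha)$ be the measures that represent $e^{-\theta\Lambda}Wf_\ell$. Only indices with $|\alpha|\le3|W|$ occur in the composition. With $\beta=K(3|W|+1)$, the representation therefore holds for $\ell\ge\beta$, and
\begin{align}
 \sum_\alpha\delta^ne^{\delta|\alpha|}\int e^{-\beta\tau}\dd|\psi_\alpha|&\le2e^{-\eta|W|}[W],\label{eq:tail}\\
 \sum_\alpha\delta^ne^{\delta|\alpha|}\,|\psi_\alpha|([0,\varepsilon])&\le Ce^{-\eta|W|/2}[W].\label{eq:window}
\end{align}
The second bound follows from the first because $\beta\varepsilon\le\eta|W|/2+\delta$.

Second, for $0\le u\le\varepsilon/2$ and a family $\psi$ of measures on $[0,\varepsilon-2u]$, define
\begin{equation}\label{eq:unorm}
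 \norm\psi_u=\sum_\alpha\delta^n\int e^{-\beta_\alpha(3u+\tau)}\dd|\psi_\alpha|(\tau).
\end{equation}
Since $K(3u+\tau)\le\delta$, replacing $\alpha$ by $\alpha'$ changes the exponential by a factor of at most $e^{\delta|\alpha'-\alpha|}$. Hence a kernel $B$ acts on this space with norm at most $\norm B_K$. Likewise, multiplication by a Laurent series with measure coefficients has norm at most the left side of \eqref{eq:window}.

\subsection{Proof of the separation property}
\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Write $h(t)$ for the function $e^{-3t}h(e^{-t}\,\cdot)$ on the sphere, which includes the volume factor. Define
\begin{equation}\label{eq:Phi}
 \Phi_\ell=\int_{T_0}^T\!\!\iint e^{-(\theta_1-T_0)\ell}\,e^{-(\theta_2-T_0)\Lambda}\,
 W_2^\top\cdot h(t)W_1f_\ell\dd\nu_{1,t}\dd\nu_{2,t}\dd t .
\end{equation}
By \eqref{eq:coef} and Lemma~\ref{lem:path}(a), the products $W_2^\top\cdot h(t)W_1$ form a word integral of finite weight.

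\emph{Step 1: exponential smallness at integer degrees.}
For $g$ of degree $k$,
\[
 \int_{\Sph}\Phi_\ell\,g=e^{T_0(\ell+k)}\int_\B h\,\yy_1^{f_\ell}\cdot\yy_2^g\dd x .
\]
On $t>T_0$ the norm of $\yy_i^g$ is at most $Ce^{-kT_0}\norm g$. By \eqref{eq:orth} and \eqref{eq:approx}, the component of $\Phi_\ell$ of degree $k\ge\ell/2$ is thus $O(e^{-\eta\ell/2})$.

Call a word in \eqref{eq:Phi} \emph{short} if its order is at most $\ell/(6K_0)$, and let $\Phi_\ell^{\rm sh}$ be the contribution of the short words. By \eqref{eq:wordL2}, the other words contribute $O(e^{-\eta\ell/(6K_0)})$. The function $\Phi^{\rm sh}_\ell$ has only degrees between $\ell/2$ and $2\ell$. Hence
\[
 \norm{\Phi^{\rm sh}_\ell}\le Ce^{-c\ell}\qquad\text{for some }c>0 .
\]

This function is a combination of the $m_\alpha$ with $|\alpha|\le\ell/2$. Fix $\alpha=(a,n)$. The longitudinal Fourier component of order $\ell+a$ is $(1-z^2)^{(\ell+a)/2}p(z)$, where $p$ is a polynomial of degree at most $\ell$. The prefactor is bounded below on $|z|\le\ell^{-1/2}$. By the Nikolskii and Markov inequalities on this interval, the coefficient of $z^n$ in $p$ is at most $C_\alpha\ell^{C_\alpha}e^{-c\ell}$. This is the coefficient of $m_\alpha$ in $\Phi_\ell^{\rm sh}$.

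\emph{Step 2: vanishing of the inverse Laplace transform.}
Put $\varepsilon_0=\delta/(2K_0)$. Replace each operator in \eqref{eq:Phi} by its kernel, and restrict to $[0,\varepsilon_0]$. By \eqref{eq:window}, the integral over all words converges to a family of finite measures $\Psi_\alpha$.

We compare $\int e^{-\ell\tau}\dd\Psi_\alpha$ with the coefficient in Step~1, using $K=K_0$. For short words, \eqref{eq:tail} shows that the omitted range $\tau>\varepsilon_0$ contributes $O(e^{-\varepsilon_0\ell})$. By \eqref{eq:window}, the other words contribute $O(e^{-\eta\ell/(12K_0)})$. So there is $c_0\in(0,\varepsilon_0)$, independent of $\alpha$, with
\[
 \Big|\int e^{-\ell\tau}\dd\Psi_\alpha\Big|\le C_\alpha e^{-c_0\ell}.
\]
The Cauchy transform $\int(1-\lambda e^{-\tau})^{-1}\dd\Psi_\alpha$ therefore extends holomorphically to $|\lambda|<e^{c_0}$. By Stieltjes inversion, $\Psi_\alpha=0$ on $[0,c_0)$. The measures do not depend on $K$, so from now on we may take $K$ large and assume $\varepsilon<c_0$.

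\emph{Step 3: the leading term.}
For $t=T_0+u$ with $0<u\le\varepsilon/2$, let $G(u)$ be the family of measures on $[0,\varepsilon-2u]$ that represents
\[
 \iint e^{-(\theta_1-t)\ell}\,e^{-(\theta_2-t)\Lambda}\,W_2^\top\cdot h(t)W_1f_\ell\dd\nu_{1,t}\dd\nu_{2,t}.
\]
Let $h_u$ be the Laurent series of $h(t)$, placed at $\tau=0$. Multiplications commute, so $h(t)W_1f_\ell$ is represented by $h_u$ times the series that represents $W_1f_\ell$. We can therefore regard $G(u)$ as an operator applied to $h_u$. In the norm \eqref{eq:unorm}, each pair of words contributes an operator of norm at most $C[W_1][W_2]$, with $C$ independent of $K$.

Only words with $\theta_i\le t+\varepsilon$ contribute. By Lemma~\ref{lem:path}(b), the pairs with $\theta_1>t$ or $\theta_2>t$ have total weight $o(1)$ as $K\to\infty$. In the remaining pairs, replace the letters by their symbols one at a time. By Lemma~\ref{lem:kernel}(a), the error is at most $C[W_1][W_2]/K$; the number of letters is absorbed by the exponential factors in \eqref{eq:tail} and \eqref{eq:window}. Lemma~\ref{lem:path}(c) now gives
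\begin{equation}\label{eq:lead}
 G(u)=\Xi h_u+G'(u),\qquad \norm{G'(u)}_u\le o(1)\,\norm{h_u}_u,
\end{equation}
uniformly in $u$ as $K\to\infty$.

\emph{Step 4: the sideways estimate.}
On $[0,\varepsilon-2u]$ define
\[
 Y(u)=\int_u^{\varepsilon/2}\boldsymbol\delta_{u'-u}*E(u'-u)G(u')\dd u' .
\]
Since $E(u')$ is supported in $\tau\ge u'$, we have $Y(0)=\Psi=0$ on $[0,\varepsilon]$. Duhamel's formula for $\Lambda=\ell+(\Lambda-\ell)$ gives
\begin{equation}\label{eq:duhamel}
 \boldsymbol\delta_{2u}*Y(u)=\int_u^{\varepsilon/2}\boldsymbol\delta_{2u'}*\big(\Xi h_{u'}+Z(u')\big)\dd u',
 \qquad Z=G'-AY,
\end{equation}
as measures on $[0,\varepsilon]$. Write $\norm\psi_*=\int_0^{\varepsilon/2}\norm{\psi(u)}_u\dd u$. By \eqref{eq:window}, both $\norm h_*$ and $\norm{(|\alpha|+1)Y}_*$ are finite.

At $u=0$ the left side of \eqref{eq:duhamel} vanishes. For each $\alpha$, integrate the total variations of the two terms on the right against $e^{-3\beta_\alpha\tau/2}$. Since $\tfrac32(2u'+\tau)\ge3u'+\tau$, we obtain
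\begin{equation}\label{eq:one}
 \norm{\Xi h}_*\le\norm Z_* .
\end{equation}
The vanishing at $u=0$ also allows us to replace $\int_u^{\varepsilon/2}$ by $-\int_0^u$ in \eqref{eq:duhamel}. The left side is supported in $[2u,\varepsilon]$, where $\int_0^u\boldsymbol\delta_{2u'}*\Xi h_{u'}\dd u'$ has no mass. Thus only $Z$ contributes. Integration against $e^{-\beta_\alpha(\tau+u)}$ gives
\[
 \int e^{-\beta_\alpha(3u+\tau)}\dd|Y_\alpha(u)|
 \le\int_0^ue^{-\beta_\alpha(u-u')}\int e^{-\beta_\alpha(3u'+\tau)}\dd|Z_\alpha(u')|\dd u' .
\]
Integrating in $u$ gains the factor $1/\beta_\alpha$. By Lemma~\ref{lem:kernel}(c),
\[
 \norm{AY}_*\le C\norm{(|\alpha|+1)Y}_*\le\frac CK\norm Z_* .
\]
Hence $\norm Z_*\le2\norm{G'}_*$ for large $K$. Together with \eqref{eq:lead} and \eqref{eq:one}, this yields
\[
 \norm h_*\le|1/\Xi|_\delta\,\norm{\Xi h}_*\le o(1)\,\norm h_* .
\]
So $h_u=0$ for almost every $u<\varepsilon/2$, once $K$ is large. The function $h(T_0+u)$ then vanishes near the equator. It is analytic on every great circle, so it vanishes on the whole sphere.
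\end{proof}

\section{Discussion}\label{sec:discussion}
The width condition has a simple interpretation. Structure of lateral width $\kappa$ at radius $r$ converts degree $\ell$ into degree $\ell-D$ with amplitude at most about $e^{-\kappa D}$. The converted field decays more slowly, and gains a factor $(r/r_0)^D$ on the way to radius $r_0$. The condition $\kappa\ge\log(r/r_0)$ keeps it from overtaking the incident field above that radius. This explains the threshold in the proof. We do not claim that it is necessary for uniqueness.

Mode conversion is not negligible even within this range. Appendix~\ref{app:path} shows that on the equator
\[
 \Xi=\tfrac14+\tfrac12(1+\gamma^{(1)})(1+\gamma^{(2)})|p|^2 .
\]
Here $p$ is the poloidal amplitude generated in the overlying shell, and $\gamma^{(i)}$ are the contrasts at depth $T_0$. The second term is of the same order as the first, but it has the same sign. This is why no smallness assumption is needed.

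The data \eqref{eq:data} depend on three discrete indices, as many as the unknown has variables. The argument nevertheless extracts exponentially small information from high degrees, and it gives no stability estimate outside finite-dimensional families. It also complements the axisymmetric theorems of \cite{HRT} without containing them, since those allow non-analytic dependence on latitude.

\section{Outlook}\label{sec:outlook}
\subsection{General three-dimensional uniqueness}
We have not settled \eqref{eq:question} for all smooth conductivities, nor for laterally analytic ones below the depth allowed by their width. In both cases converted fields of low degree may dominate at depth, and the expansion of Lemma~\ref{lem:path} need not converge. A sharp coastline in the surface layer is also outside our class. For merely bounded conductivities, the counterexample to the scalar Calder\'on problem in \cite{OAI2} suggests caution, although it does not apply to magnetic data.

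\subsection{Several frequencies}
The frequency does not enter the leading factor $\Xi$. When frequency and degree grow together, attenuation depends less strongly on the degree. It would be useful to know whether a frequency interval can thereby remove the width condition, or replace the high-degree sources that nature does not supply.

\appendix
\section{Technical details for the high-degree fields}\label{app:path}
We prove Lemma~\ref{lem:path}, writing $\sigma$ for either conductivity. Let $t_j\in(0,T_0]$ run over the interface depths of both, with $\gamma_j=0$ where $\sigma$ has no jump. Let $\mathsf m$ be Lebesgue measure on $[0,T]$ plus a unit atom at each $t_j$. Denote by $\Pi_0$ the projection onto constants on $\Sph$.

\subsection{The integral equation}
For a scalar function $q(t)$, define
\begin{align*}
 (\mathcal Vq)(t)={}&\hx^-\!\int_{t'<t}e^{-(t-t')(\Lambda-1)}q\dd\mathsf m(t')
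 -\hx^+\!\int_{t'>t}e^{-(t'-t)(\Lambda+2)}q\dd\mathsf m(t')\\
 &+\hx^-(1+\Lambda^{-1})\int e^{-t(\Lambda-1)-t'(\Lambda+2)}q\dd\mathsf m(t').
\end{align*}
By \eqref{eq:grad}, this is the gradient of a potential with volume charge $e^tq(t)$ and surface charges $q(t_j)$. Since $\hx\cdot\hx^-=\Lambda(2\Lambda+1)^{-1}$, its radial component at $t=0$ is $-\int e^{-2t'}\Pi_0q\dd\mathsf m$. The outer and inner limits of the radial component at $t_j$ are, respectively,
\begin{equation}\label{eq:jump}
 \hx\cdot(\mathcal Vq)(t_j)\mp\tfrac12q(t_j)-\tfrac12(2\Lambda+1)^{-1}q(t_j).
\end{equation}
For $\mathbf j$ supported in $t\le T$, the Newtonian potential is
\[
 (\mathcal N\mathbf j)(t)=(2\Lambda+1)^{-1}\Big(\int_{t'<t}e^{-(t-t')\Lambda}\mathbf j\,e^{-2t'}\dd t'
 +\int_{t'>t}e^{-(t'-t)(\Lambda+1)}\mathbf j\,e^{-2t'}\dd t'\Big).
\]
Finally, $\mathcal H\phi=\hx^-(2+\Lambda^{-1})e^{-t(\Lambda-1)}\phi$ is a harmonic gradient whose radial component at $t=0$ is $\phi-\Pi_0\phi$.

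By \eqref{eq:coef}, we can fix $N_0$ so large that $\gamma_j^\theta\varrho$ has weight at most $1/2$ for $0\le\theta\le T-t_j$, for both conductivities. For a field $\yy$ on $[0,T]$, put
\[
 q[\yy](t)=e^{-t}\nabla\log\sigma\cdot\yy(t)\quad(t\ne t_j),\qquad
 q[\yy](t_j)=\sum_{n\ge0}(-\gamma_j\varrho)^n\,2\gamma_j\,\hx\cdot\yy(t_j),
\]
and
\[
 \mathcal K\yy=\mathcal Vq[\yy]-s\mathcal N(\sigma\yy)+s\mathcal H\big(\hx\cdot\mathcal N(\sigma\yy)|_{t=0}\big).
\]

\subsection{Summation over paths}
Each term of $\mathcal K$ carries the field from a \emph{vertex} at depth $t'$ to depth $t$ along a \emph{leg}. The leg is downward, upward or reflected, of length $d=t-t'$, $t'-t$ or $t+t'$, respectively. Its operator has the form $Be^{-d\Lambda}C(t')$. Here $B$ is a bounded combination of finitely many words, and $C(t')$ is $\sigma(t')$ or the operator defining $q[\cdot](t')$. Thus $\mathcal K^n\bfA_g$ is an integral over paths with $n$ vertices. A path begins with the incident leg from the surface, and its total length $\theta$ is at least its final depth.

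Let $\yy$ be the sum of $\mathcal K^n\bfA_g$ over $n\ge0$, retaining only the paths with $\theta\le T$. Commute all exponentials to the right. This conjugates a vertex at depth $t'$ by the length of the remaining path, which is at most $T-t'$. By \eqref{eq:coef}, a path with $n$ vertices therefore contributes a word integral of weight at most $M^{n+1}$, times $e^{-\theta\Lambda}g$, with $M$ fixed. The same bound holds after a further conjugation by the unused length $T-\theta$.

To sum over paths, let $\mathcal T_\lambda$ be the positive operator on bounded functions that integrates $e^{-\lambda d}$ against $\mathsf m$ over the three kinds of leg. Its Lebesgue part has norm at most $3/\lambda$. Its atomic part is bounded, and the square of that part tends to zero as $\lambda\to\infty$, because legs between atoms have lengths bounded below. Hence $\norm{\mathcal T_\lambda^2}\to0$. The paths with $n$ vertices and $\theta\le T$ have measure at most $e^{\lambda T}\norm{\mathcal T_\lambda^n}$. For large $\lambda$ the sum of the weights converges geometrically, uniformly in $t$. This defines $\nu_{i,t}$ and proves (a).

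The excess $\theta-t$ is twice the sum of the lengths of the upward legs and the starting depths of the reflected legs. If $0<\theta-t\le\varepsilon$, one of these quantities is at most $\varepsilon/2$. For small $\varepsilon$, no atom is that shallow, and no such upward leg joins two atoms. Nor can an upward leg go from an atom to the final depth $t>T_0$. So one Lebesgue variable is confined to an interval of length $\varepsilon/2$ when the others are fixed. For each $n$ these paths have measure $O(\varepsilon)$, and (b) follows from the uniform convergence.

\subsection{The approximation error}
Let $g$ have degree $k$ and norm one. Put $\epsilon=e^{-kT}$ and $\eg'=\bfA_g+\mathcal K\yy$. The difference $\eg'-\yy$ consists of the paths whose length first exceeds $T$ on the last leg. In that leg, commute only the factor $e^{-(T-\theta)\Lambda}$ to the right, where $\theta$ is the length before the leg. The rest of the exponential is a contraction. Hence
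\[
 \norm{\eg'(t)-\yy(t)}\le C\epsilon\qquad(0\le t\le T).
\]
The projection onto degrees below $N_0$ equals a bounded operator times $e^{-(T-\theta)\Lambda}$. The same argument therefore shows that the components of $q[\yy]$ and $\sigma\yy$ of degree below $N_0$ are $O(\epsilon)$. Also $\norm{\yy(T)}\le C\epsilon$, and $\eg'$ is harmonic for $t>T$. Consequently $\norm{\eg'-\yy}_{L^2(\B)}\le C\epsilon$.

By construction, $\eg'-\bfA_g+s\mathcal N(\sigma\yy)$ is a gradient. In view of \eqref{eq:residual} applied to $\eg'$, it remains to show that $\mathcal R=\divg(\mathbf 1_\B\sigma\eg')$ is $O(\epsilon)$ in $H^{-1}(\mathbb R^3)$.

The normal trace of $\eg'$ at $t=0$ involves only the low-degree components just estimated. By \eqref{eq:jump}, the jump of $\sigma\hx\cdot\eg'$ at $t_j$ is
\[
 -\tfrac12(\sigma^++\sigma^-)\Big[\big(1+\gamma_j(2\Lambda+1)^{-1}\big)q[\yy](t_j)-2\gamma_j\hx\cdot\eg'(t_j)\Big].
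\]
This is $O(\epsilon)$, since $(1+\gamma_j\varrho)q[\yy](t_j)=2\gamma_j\hx\cdot\yy(t_j)$. The region $t>T$ and the trace at $t=T$ also contribute $O(\epsilon)$. Within each layer,
\[
 \divg(\sigma\eg')=-s\sigma\mathcal N\divg(\sigma\yy)+\nabla\sigma\cdot(\eg'-\yy),
\]
where $\divg(\sigma\yy)=\mathcal R+O(\epsilon)$ in $H^{-1}(\mathbb R^3)$. Let $\chi$ be the indicator of $0<t<T$ and put $v=-s\chi\sigma\mathcal N\mathcal R$. We have shown that $\mathcal R=v+O(\epsilon)$ in $H^{-1}$. Hence
\[
 \sigma^{-1}v+s\chi\mathcal Nv=O(\epsilon)\quad\text{in }L^2 .
\]
Since $\mathcal N\ge0$ and $\Re s\ge0$, this gives $v=O(\epsilon)$. The estimate \eqref{eq:approx} follows.

\subsection{Positivity of the leading factor}
Up to a null set, the paths with $\theta=t$ are those with only downward legs. For small $\delta$, Lemma~\ref{lem:kernel}(a) gives $|\sym W|_\delta\le[W]$. So $S_i(t)$ and $S_i'(t)$ converge as $t\downarrow T_0$, by dominated convergence.

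Words that contain a function of $\Lambda$ as a letter have zero symbol. This removes all terms containing $s$ or $\varrho$. Every remaining leg ends with the factor $\hx^-$. The paths whose vertices lie strictly above $T_0$ therefore contribute
\[
 \hx\times\xi^-+p\,\xi^-
\]
in the limit, with a scalar series $p$ that is the same for both conductivities. Let $\gamma^{(i)}$ be the contrast of $\sigma_i$ at depth $T_0$, or zero if there is no interface. Since $\hx\cdot\xi^-=1/2$, a vertex at $T_0$ adds $\gamma^{(i)}p\,\xi^-$. Thus
\[
 S_i(T_0+)=\hx\times\xi^-+(1+\gamma^{(i)})\,p\,\xi^- .
\]

On the equator, $\xi^\mp=(\mathbf e_r\pm i\mathbf e_\varphi)/2$ are complex conjugates, and $\hx\times\xi^-=(i/2)\mathbf e_3$. Transposition exchanges $\hx^+$ and $\hx^-$ and sends $c^\theta$ to $c^{-\theta}$. The symbol of $c_D^\theta$ is the solid harmonic $c_D$ evaluated at $e^{-\theta}\xi^++e^\theta\xi^-$. All coefficient functions are real, so $S_i'=\overline{S_i}$ on the equator. Hence
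\[
 \Xi=\tfrac14+\tfrac12(1+\gamma^{(1)})(1+\gamma^{(2)})|p|^2\ge\tfrac14
\]
there, because $|\gamma^{(i)}|<1$. This proves (c).

\section{Technical details for the Laplace kernels}\label{app:kernel}
We prove Lemma~\ref{lem:kernel}. Let $K\ge\max(4N_0,\delta^{-2})$, and write $\beta=\beta_\alpha$ and $m=\ell+a$. For $\ell\ge\beta$ we have $m\ge N_0$. Then $w^mz^n$ has only degrees at least $N_0$, and $\varrho$ acts on it as $(2\Lambda+1)^{-1}$. In this appendix $C$ is an absolute constant.

\subsection{Functions of the degree}
The operator $e^{-\theta\Lambda}$ evaluates the harmonic extension at radius $e^{-\theta}$. Seek the extension of $w^mz^n$ in the form
\[
 \sum_{0\le j\le n/2}c_j(r^2)\,(x_1+ix_2)^mx_3^{n-2j},\qquad c_0=1,\quad c_j(1)=0\ \ (j\ge1).
\]
With $M_j=m+n-2j$ and $k_j=(n-2j+2)(n-2j+1)\le n^2$, Laplace's equation becomes
\[
 4r^2c_j''+(4M_j+6)c_j'=-k_jc_{j-1}.
\]
For $C_j(\theta)=c_j(e^{-2\theta})$, the regular solution is
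\begin{equation}\label{eq:Cj}
 C_j(\theta)=\frac{k_j}2\int_0^\theta e^{-2\theta'}\int_0^\infty e^{-(M_j+3/2)\tau}C_{j-1}(\theta'+\tau/2)\dd\tau\dd\theta',
\end{equation}
and
\[
 e^{-\theta\Lambda}m_\alpha=\sum_je^{-\theta M_j}C_j(\theta)\,m_{(a,n-2j)} .
\]
By induction, $C_j(\theta)$ is the Laplace transform in $\ell$ of a positive measure. Its mass with weight $e^{-\beta\tau}$ is therefore its value at $\ell=\beta$. There $M_j\ge3\beta/4$, and \eqref{eq:Cj} gives inductively
\[
 C_j(\theta)\le(2/K^2)^je^{\beta\theta/2},\qquad
 C_j'(0)\le\frac{n^2}\beta\,(2/K^2)^{j-1}\quad(j\ge1).
\]
Summing with the weights $(e^\delta/\delta)^{2j}$, we obtain, for small $\delta$,
\[
 \langle E(\theta)\rangle_\alpha\le2e^{-\beta\theta/4}.
\]
The factor $e^{-\theta M_j}$ gives the support property, so (b) holds. Differentiation at $\theta=0$ gives
\[
 (\Lambda-\ell)m_\alpha=(a+n)m_\alpha-\sum_{j\ge1}C_j'(0)\,m_{(a,n-2j)},
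\]
and hence (c). Finally, $(\Lambda+c)^{-1}=\int_0^\infty e^{-c\theta}e^{-\theta\Lambda}\dd\theta$ on these monomials, so
\begin{equation}\label{eq:inverse}
 \langle(\Lambda+c)^{-1}\rangle_\alpha\le8/\beta_\alpha\qquad(c\ge0).
\end{equation}
For large $K$ this proves (a) for the three letters that are functions of $\Lambda$. None of these kernels increases $|\alpha|$.

\subsection{Raising and lowering operators}
By \eqref{eq:grad}, $\hx^-(2\Lambda+1)=\nabla_{\Sph}+\hx\Lambda$. Also
\[
 \nabla_{\Sph}m_\alpha=\big(m\zeta_0w^{-1}+n\mathbf e_3z^{-1}-(m+n)\hx\big)m_\alpha .
\]
Therefore $\hx^-=\xi^-+J(2\Lambda+1)^{-1}$, where
\[
 Jm_\alpha=\Big(\zeta_0w^{-1}\big(a-\tfrac12-A\big)+n\mathbf e_3z^{-1}+\hx\,(A-a-n)\Big)m_\alpha .
\]
The kernel $J$ increases $|\alpha|$ by at most $3$, and $\langle J\rangle_\alpha\le C(|\alpha|+1)/\delta$ by (c). With \eqref{eq:inverse} and $\hx^+=\hx-\hx^-$, this gives
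\[
 \norm{\hx^\pm-\xi^\pm}_K\le\frac C{K\delta}.
\]

It remains to bound the symbols. On the sphere, write $\zeta\cdot\hx=b_1w+b_2\overline w+b_3z$. Since $|\zeta\cdot\hx|\le1$, restriction to the equator and to a pole gives $|b_1|+|b_2|\le1$ and $|b_3|\le1$. The symbol of $(\zeta\cdot\hx)^\theta$ is
\[
 b_1e^{-\theta}w+b_2\,\frac{e^\theta-e^{-\theta}z^2}{w}+b_3e^{-\theta}z ,
\]
and its norm $|\cdot|_\delta$ is at most $e^{|\theta|}(1+C\delta)$. The letter differs from its symbol by at most $Ce^{|\theta|}/(K\delta)$ in $\norm\cdot_K$. For small $\delta$ and $K\ge\delta^{-2}$, both norms are at most $e^{|\theta|+\eta}$. This completes the proof of (a).

\end{document}
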